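\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}

\newcommand{\OPT}{\ensuremath{\mathsf{OPT}}}
\newcommand{\len}{\ensuremath{\mathsf{length}}}
\newcommand{\cost}{\ensuremath{\mathsf{cost}}}
\newcommand{\D}{\ensuremath{\mathcal{D}}}
\newcommand{\eps}{\ensuremath{\epsilon}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pcst}{\textsf{PCST}\xspace}
\newcommand{\pcs}{\textsf{PCS}\xspace}
\newcommand{\pctsp}{\textsf{PCTSP}\xspace}
\newcommand{\pcsf}{\textsf{PCSF}\xspace}
\newcommand{\spcsf}{\textsf{SPCSF}\xspace}
\newcommand{\spcst}{\textsf{SPCST}\xspace}
\newcommand{\spctsp}{\textsf{SPCTSP}\xspace}
\newcommand{\spcs}{\textsf{SPCS}\xspace}
\newcommand{\prob}[1]{\textsf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}

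\begin{document}

\title{A Short Reduction for Prize-collecting Network Design\\ on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Bateni, Hajiaghayi and Marx: an $\alpha$-approximation for \prob{Submodular Prize-Collecting Steiner Forest} on graphs of bounded treewidth yields an $(\alpha+\eps)$-approximation on planar and bounded-genus graphs. The tree, tour and stroll variants are covered as well. Earlier proofs analyze two specially designed moat-growing procedures and then rely on the structure theorem of Borradaile, Klein and Mathieu. We use none of the three. The demands are selected by rounding one convex program. The clusters are grown greedily, with the classical algorithm of Goemans and Williamson as a black box. The spanner, which we construct in full, comes from a three-case argument about trees with a bounded number of leaves.
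\end{abstract}

\section{Introduction}

In a prize-collecting network design problem, each connection request is either served by edges that we buy or turned down for a penalty. In \prob{Prize-Collecting Steiner Forest} (\pcsf) the requests are pairs of vertices and the penalties add up. In \prob{Submodular Prize-Collecting Steiner Forest} (\spcsf) the penalty is a monotone submodular function of the rejected pairs. When all pairs share a root, asking for a tree, a tour or a path gives \prob{Prize-Collecting Steiner Tree} (\pcst), \prob{TSP} (\pctsp) and \prob{Stroll} (\pcs).

On planar graphs, such problems are usually attacked through the framework of Klein~\cite{Klein08}. One finds a subgraph of length $O(\OPT)$ that contains a near-optimal solution, and then contracts a small part of it to make the treewidth bounded. The difficulty lies in finding the subgraph. Bateni, Hajiaghayi and Marx~\cite{BHM10} find it for \spcsf by combining three substantial arguments. A submodular moat-growing procedure, run on top of a constant-factor solution, decides which demands to keep. The prize-collecting clustering of~\cite{BHM11}, a second moat-growing procedure, groups these demands into trees. Finally, each tree is extended to a spanner using the mortar graph and the structure theorem of Borradaile, Klein and Mathieu~\cite{BKM09}. We keep this outline and replace each of the three arguments by a much shorter one.

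\textbf{Related work.}
Chekuri, Ene and Korula~\cite{CEK10} independently obtained the reduction for additive penalties, and the two papers were merged in~\cite{BCE11}. They select the demands with a primal-dual algorithm of their own, and then also use~\cite{BHM11} and~\cite{BKM09}. Eisenstat, Klein and Mathieu~\cite{EKM12} gave a faster variant of the clustering, still based on moats. Pilipczuk et al.~\cite{PPSL18} reduced the length of the spanner by a more involved construction. The mortar graph and the structure theorem also underlie the recent work of Kisfaludi-Bak and Marx~\cite{KM26} on intersection graphs. By a different route, Le~\cite{Le26} embeds planar and minor-free graphs into random graphs of treewidth $O(\eps^{-1}\log n)$, and obtains randomized PTASs for \pcst and other problems. This does not give the reduction studied here, in which the given algorithm is only assumed to be polynomial for constant treewidth.

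Several ideas below are borrowed. Scaling the penalties by $1/\eps$ comes from \cite{BHM10,CEK10}, which build on~\cite{ABHK11}. Threshold rounding of prize-collecting relaxations goes back to Bienstock et al.~\cite{BGSW93}; see~\cite{SSW07} for submodular penalties. The goal of the clustering step, and the weights used in it, come from~\cite{BHM11}. The decomposition into strips is due to Klein~\cite{Klein06}. Columns, and portals joined by optimal Steiner trees, appear in~\cite{BKM09}, and surfaces are cut open as in~\cite{BDT14}. Our notion of spanner is a graph analog of the banyans of Rao and Smith~\cite{RS98}. What we believe to be new are the exchange argument of Section~\ref{sec:demands}, the greedy clustering of Section~\ref{sec:connectivity}, and the proof of Lemma~\ref{lem:strip}, which takes the place of the structure theorem.

\paragraph{Remark}
The shorter proof has worse constants. The length bound of our spanner is doubly exponential in $1/\eps$, while that of~\cite{BKM09} is singly exponential, and we use the ellipsoid method. Neither affects the statement of the theorem.

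\section{Contributions}

An instance $(G,\D,\pi)$ of \spcsf consists of an undirected graph $G$ with edge lengths $c_e\ge0$, a set $\D$ of vertex pairs called \emph{demands}, and a nonnegative monotone submodular function $\pi$ on the subsets of $\D$. The function is given by a value oracle, and all numbers are rationals of polynomial size. A subgraph $F$ \emph{satisfies} a demand if it connects its two vertices. We minimize $\cost(F):=\len(F)+\pi(U)$, where $U$ is the set of demands that $F$ does not satisfy. The optimum is denoted by $\OPT$.

In \spcst, every demand contains a common root $r$. The problems \spctsp and \spcs are rooted in the same way, and their solutions are, respectively, closed walks and arbitrary walks starting at $r$. The length of a walk counts edges with multiplicity. Unrooted versions are handled by trying every root. Additive penalties give \pcsf, \pcst, \pctsp and \pcs.

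\begin{theorem}\label{thm:main}
Fix $\eps>0$ and $g\ge0$. Suppose that \spcsf has a polynomial-time $\alpha$-approximation algorithm on graphs of treewidth at most $\tau$, for every fixed $\tau$. Then it has a polynomial-time $(\alpha+\eps)$-approximation algorithm on graphs of Euler genus at most $g$, and in particular on planar graphs. The same holds for \spcst, \spctsp and \spcs, and for each of the four problems restricted to additive penalties.
\end{theorem}

Section~\ref{sec:reduce} proves the theorem for forests and trees, and Section~\ref{sec:walks} treats tours and strolls. We use no lemma from \cite{BHM10,BHM11,BKM09,CEK10}. Apart from textbook material, we rely on four classical results, each stated where it is needed:
\begin{itemize}
\item the $2$-approximation algorithms for \prob{Steiner Forest} and for \pcst in general graphs (Facts~\ref{fact:sf} and~\ref{fact:gw});
\item the Borchers--Du theorem (Fact~\ref{fact:bd}), whose short proof is recalled in Appendix~\ref{app:bd};
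\item contraction decomposition (Fact~\ref{fact:contract}), which the earlier proofs use in the same way.
\end{itemize}

\section{Reduction to the bounded-treewidth case}\label{sec:reduce}

From now on $0<\eps\le1$ is fixed. The reduction has three steps, and the first two work in any graph. The first step finds a forest that satisfies all the demands that matter.

\begin{theorem}\label{thm:demands}
Given $(G,\D,\pi)$, we can compute in polynomial time a set $U\subseteq\D$ and a forest $F$ satisfying $\D\setminus U$ with the following property. For every subgraph $F^*$, with set $U^*$ of unsatisfied demands,
\begin{enumerate}
\item $\len(F)\le 4\eps^{-1}\cost(F^*)$, and
\item $\pi(U\cup U^*)\le\pi(U^*)+2\eps\,\len(F^*)$.
\end{enumerate}
\end{theorem}

The second step merges the components of $F$ into larger trees, so that any connected subgraph interacts with essentially one of them. We regard $F$ as spanning, so some of its components may be single vertices.

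\begin{theorem}\label{thm:cluster}
Given a forest $F$ in $G$, we can compute in polynomial time vertex-disjoint trees $T_1,\dots,T_p$, whose union contains $F$, such that
\begin{enumerate}
\item $\sum_j\len(T_j)\le(1+2\eps^{-1})\len(F)$, and
\item for every connected subgraph $Q$ of $G$ there is an index $j$ for which the components of $F$ that meet $Q$ and are not contained in $T_j$ have total length at most $\eps\,\len(Q)$.
\end{enumerate}
\end{theorem}

The third step deals with one tree at a time. Call a subgraph $H$ of $G$ a \emph{spanner for} $B\subseteq V(G)$ if every subgraph $Q$ of $G$ has a \emph{replacement} in $H$. By this we mean a subgraph of $H$, of length at most $(1+\eps)^2\len(Q)$, that connects any two vertices of $B$ connected by $Q$.

\begin{theorem}\label{thm:spanner}
Given a tree $T$ in a graph $G$ of Euler genus at most $g$, we can compute in polynomial time a spanner $H\supseteq T$ for $V(T)$ of length $O_{\eps,g}(\len(T))$.
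\end{theorem}

These theorems are proved in Sections~\ref{sec:demands}--\ref{sec:spanner}. We first combine them with the following fact.

\begin{fact}[\cite{Klein08} for planar graphs, \cite{DHM10} in general]\label{fact:contract}
For fixed $g$ and $q\ge2$, the edges of a graph of Euler genus at most $g$ can be partitioned in polynomial time into $q$ classes such that contracting any one class leaves a graph of treewidth $O_g(q)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main} for forests and trees]
Compute $F$ and $U$ by Theorem~\ref{thm:demands}, the trees $T_j$ by Theorem~\ref{thm:cluster}, and a spanner $H_j$ for each $V(T_j)$ by Theorem~\ref{thm:spanner}. Let $H:=\bigcup_jH_j$. Then $F\subseteq H$ and $\len(H)\le C\cdot\OPT$ for a constant $C=C(\eps,g)\ge2$.

We claim that $H$ contains a solution of cost at most $(1+6\eps)\OPT$. Let $F^*$ be optimal, with unsatisfied set $U^*$. For each component $Q$ of $F^*$, take the index $j$ given by Theorem~\ref{thm:cluster}. Buy the replacement of $Q$ in $H_j$, and buy the components of $F$ that meet $Q$ and are not contained in $T_j$. A demand outside $U\cup U^*$ has both vertices in one component $Q$ of $F^*$ and in one component $K$ of $F$. If $K\subseteq T_j$ for the index $j$ of $Q$, then the replacement of $Q$ satisfies the demand. Otherwise we have bought $K$. So the cost is at most
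\[
\bigl((1+\eps)^2+\eps\bigr)\len(F^*)+\pi(U\cup U^*)\le(1+6\eps)\len(F^*)+\pi(U^*)\le(1+6\eps)\OPT .
\]

Apply Fact~\ref{fact:contract} to $H$ with $q=\lceil C/\eps\rceil$. The shortest class $E_0$ has length at most $\eps\,\OPT$, and $H/E_0$ has bounded treewidth. Map the demands to $H/E_0$, drop those whose two vertices are identified, and give each set of image demands the penalty of its preimage. This preserves monotonicity, submodularity, additivity and a common root, so we obtain an instance of the same problem. Its optimum is at most $(1+6\eps)\OPT$. Run the $\alpha$-approximation algorithm on it and add $E_0$ to the output. The resulting solution in $G$ costs at most $\bigl(\alpha+(6\alpha+1)\eps\bigr)\OPT$, and it remains to rescale $\eps$.\footnote{We treat $\alpha$ as a constant. This loses nothing, since for $\eps=1$ the forest of Section~\ref{sec:demands} costs at most $4\,c\cdot x+2\hat\pi(z)\le4\,\OPT$ in any graph.}
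\end{proof}

\subsection{Selecting the demands}\label{sec:demands}

Let $\delta(A)$ be the set of edges leaving $A\subseteq V(G)$. We say that $A$ \emph{separates} a demand if it contains exactly one of its two vertices.

\begin{fact}[\cite{AKR95,GW95}]\label{fact:sf}
Suppose that $x\ge0$ satisfies $x(\delta(A))\ge1$ for every $A$ that separates a demand of $\D'$. Then a forest that satisfies $\D'$ and has length at most $2\,c\cdot x$ can be found in polynomial time.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:demands}]
For $z\in[0,1]^{\D}$, let $\hat\pi(z):=\int_0^1\pi(\{d:z_d>t\})\,dt$ be the Lov\'asz extension of $\pi$. Let $(x,z)$ be an optimal solution of
\begin{align*}
\text{minimize}\quad&\eps\,c\cdot x+\hat\pi(z)\\
\text{subject to}\quad&x(\delta(A))+z_d\ge1\qquad\text{for all $d\in\D$ and all $A$ separating $d$,}\\
&x\ge0,\quad z\in[0,1]^{\D}.
\end{align*}
The epigraph of $\hat\pi$ is a convex polyhedron, separated by the greedy algorithm~\cite{Lovasz83}, and the constraints are separated by minimum cuts. Hence $(x,z)$ can be found in polynomial time~\cite{GLS88}. Put $U_t:=\{d:z_d>t\}$ and $U:=U_{1/2}$. Fact~\ref{fact:sf}, applied to $2x$, gives a forest $F$ that satisfies $\D\setminus U$ and has length at most $4\,c\cdot x$.

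The pair $(\one_{F^*},\one_{U^*})$ is feasible. So $\eps\,c\cdot x\le\cost(F^*)$, which proves the first condition.

For the second, add $\one_{F^*}$ to $x$ and set $z_d$ to zero for all $d\notin U^*$. The result is again feasible, so it is no better than $(x,z)$. Therefore
\begin{align*}
\eps\,\len(F^*)&\ge\int_0^1\bigl[\pi(U_t)-\pi(U_t\cap U^*)\bigr]\,dt\\
&\ge\int_0^1\bigl[\pi(U_t\cup U^*)-\pi(U^*)\bigr]\,dt
\;\ge\;\tfrac12\bigl[\pi(U\cup U^*)-\pi(U^*)\bigr].
\end{align*}
The second inequality is submodularity. The third is monotonicity, together with $U_t\supseteq U$ for $t\le\frac12$.
\end{proof}

\subsection{Greedy clustering}\label{sec:connectivity}

For vertex weights $w\ge0$ and a subgraph $Y$, write $w(Y)$ for the total weight of the vertices of $Y$.

\begin{fact}[\cite{GW95}; explicit in \cite{CRW04,ABHK11}]\label{fact:gw}
Given a graph with edge lengths, vertex weights $w\ge0$ and a root $r$, we can find in polynomial time a tree $Y\ni r$ such that every tree $Y'\ni r$ satisfies
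\[
\len(Y)-2w(Y)\le2\bigl(\len(Y')-w(Y')\bigr).
\]
\end{fact}

Adding twice the total weight to both sides gives the familiar Lagrangian-multiplier-preserving form of this guarantee.

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Work in $G/F$, and give the vertex that represents a component $K$ of $F$ the weight $\eps^{-1}\len(K)$. Start a tree $Z$ at any vertex. Contract $Z$ to a root $r$ of weight zero and compute the tree $Y$ of Fact~\ref{fact:gw}. If $Y\ne\{r\}$, add $Y$ to $Z$ and repeat. If $Y=\{r\}$, output $Z$, delete its vertices from the graph, and start a new tree. Every round consumes a vertex or finishes a tree, so this takes polynomial time. Let $Z_1,\dots,Z_p$ be the trees in order of output. Let $T_j$ be the tree of $G$ obtained from $Z_j$ by uncontracting the components of $F$.

Taking $Y'=\{r\}$ in Fact~\ref{fact:gw} shows that each added tree has $\len(Y)\le2w(Y)$. Each weight is counted at most once, so $\sum_j\len(Z_j)\le2\eps^{-1}\len(F)$. This gives the first condition.

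Now let $Q$ be connected, and let $Z_j$ be the first tree that meets its image $\bar Q$ in $G/F$. No vertex of $\bar Q$ had been deleted when $Z_j$ was output. After $Z_j$ is contracted, $\bar Q$ has a spanning tree $Y'\ni r$ of length at most $\len(Q)$. The last call for $Z_j$ returned $Y=\{r\}$, so Fact~\ref{fact:gw} reads $0\le\len(Y')-w(Y')$. Thus the vertices of $\bar Q$ outside $Z_j$ weigh at most $\len(Q)$, which is the second condition.
\end{proof}

\subsection{Building the spanner}\label{sec:spanner}

We construct a spanner first for a strip, then for a disc, and finally for a surface. For a path $P$, let $P[u,v]$ denote its subpath between $u$ and $v$. Put $k:=2^{\lceil1/\eps\rceil}$.

\begin{fact}[Borchers and Du \cite{BD97}]\label{fact:bd}
Let $Q$ be a tree with leaf set $X$. There are subtrees of $Q$, possibly overlapping, whose lengths sum to at most $(1+\eps)\len(Q)$, such that each has at most $k$ leaves, all in $X$, and their leaf sets form a connected hypergraph on $X$.
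\end{fact}

A \emph{strip} is a graph, not necessarily planar, with two paths $N$ and $S$ that have the same two ends and are otherwise disjoint, such that
\begin{enumerate}
\item[(a)] $N$ is a shortest path, and
\item[(b)] any path that avoids $V(N)$ and joins $u,v\in V(S)$ has length at least $\len(S[u,v])/(1+\eps)$.
\end{enumerate}

\begin{lemma}\label{lem:strip}
In a strip, we can compute in polynomial time a spanner for $V(N\cup S)$ of length at most $c_1\len(S)$, where $c_1\ge1$ depends only on $\eps$.
\end{lemma}

The idea is to compare a tree with the width of the strip at its leaves. If the tree is much longer than all these widths, it can be moved onto $N$. Otherwise it lives at the scale of one of the widths, and at that scale we can afford to buy all possible trees.

\begin{proof}
Let $\eta:=\eps/(4k)$, and let $h(v)$ be the distance from $v$ to $N$.

\emph{Construction.}
Walk along $S$. Its first vertex is an \emph{anchor}. A later vertex $v$ becomes an anchor if its distance along $S$ from the previous anchor exceeds $\eta h(v)$. Then
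\begin{equation}\label{eq:anchors}
\sum_{a\text{ anchor}}h(a)\le\len(S)/\eta ,
\end{equation}
and every $v\in V(S)$ has an anchor $a(v)$, possibly $v$ itself, with
\begin{equation}\label{eq:near}
\len(S[v,a(v)])\le\eta h(v),\qquad\text{and hence}\qquad|h(a(v))-h(v)|\le\eta h(v).
\end{equation}
Start with $H:=N\cup S$, and do the following for each anchor $a$, writing $\rho:=h(a)$.
\begin{enumerate}
\item Add to $H$ a shortest path from $a$ to $N$. Call it the \emph{column} of $a$, and call its other end the \emph{foot}.
\item The two \emph{windows} of $a$ are the subpath of $S$ within distance $8\rho/\eta$ of $a$ and the subpath of $N$ within distance $8\rho/\eta$ of the foot. In each window, choose a maximal set of vertices, the \emph{portals}, at pairwise distance more than $\eta\rho$. All distances in this step are measured along the paths.
\item For every subset of the portals of $a$, add to $H$ a minimum Steiner tree.
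\end{enumerate}
An anchor has at most $m:=32/\eta^2+2$ portals, so these trees can be found in polynomial time~\cite{DW71}. Each has length at most $33\rho/\eta$, because the windows and the column form a connected graph of at most that length. Thus an anchor contributes $O_\eps(\rho)$ to $H$. By \eqref{eq:anchors} and (a), $\len(H)=O_\eps(\len(S))$.

\emph{Analysis.}
Let $B:=V(N\cup S)$. Given a subgraph, prune it to a forest that has all its leaves in $B$ and connects the same pairs of $B$. Split the forest at the vertices of $B$, and apply Fact~\ref{fact:bd} to each piece. This loses a factor $1+\eps$. It remains to consider a tree $Q$ that meets $B$ exactly in its leaf set $X$, where $|X|\le k$, and to connect $X$ in $H$ with length at most $(1+\eps)\ell$, where $\ell:=\len(Q)$. Let $v\in X$ maximize $h$.

\emph{Case 1: no leaf is on $N$.}
Then $Q$ avoids $V(N)$. By (b), the subpath of $S$ between the two extreme leaves has length at most $(1+\eps)\ell$, and it contains $X$.

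\emph{Case 2: some leaf is on $N$, and $h(v)\le\eta\ell$.}
Join each leaf $u\notin V(N)$ to $N$ by following $S$ to $a(u)$ and then the column. By \eqref{eq:near}, each such route has length at most $(1+2\eta)h(u)\le2\eta\ell$. The feet reached and the leaves on $N$ are at pairwise distance at most $(1+4\eta)\ell$. By (a), a subpath of $N$ of at most this length contains them all. The total is at most $(1+4\eta+2k\eta)\ell\le(1+\eps)\ell$.

\emph{Case 3: some leaf is on $N$, and $h(v)>\eta\ell$.}
Then $v\notin V(N)$, and $h(v)\le\ell$ because $Q$ reaches $N$. Let $a:=a(v)$ and $\rho:=h(a)$. By \eqref{eq:near}, $\eta\ell/2\le\rho\le2\ell$, so the windows of $a$ have radius at least $4\ell$.

A leaf not on $N$ is joined to $v$ by a path of $Q$ that avoids $V(N)$. By (b), it is within $(1+\eps)\ell+\eta\ell\le4\ell$ of $a$ along $S$. A leaf on $N$ is within $\ell+\eta\ell+\rho\le4\ell$ of the foot, and by (a) this also holds along $N$. So every leaf lies in a window of $a$, and is joined to a portal by a subpath of $N$ or $S$ of length at most $\eta\rho\le2\eta\ell$.

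These subpaths together with $Q$ connect the chosen portals. Hence $H$ contains a Steiner tree for these portals of length at most $(1+2k\eta)\ell$. Adding the subpaths to that tree connects $X$ in $H$ with length at most $(1+4k\eta)\ell=(1+\eps)\ell$.
\end{proof}

The next lemma is Klein's strip decomposition~\cite{Klein06}, arranged as an induction.

\begin{lemma}\label{lem:disc}
Let $G$ be drawn in a closed disc so that the drawing meets the boundary exactly in a path $W$. We can compute in polynomial time a spanner for $V(W)$ of length at most $c_2\len(W)$, where $c_2:=c_1(1+\eps)/\eps$.
\end{lemma}

\begin{proof}
An \emph{ear} is a path with distinct ends $u,v$ on $W$ that shares no edge and no other vertex with $W$. It is a \emph{shortcut} if its length is less than $\len(W[u,v])/(1+\eps)$. Any path with both ends on $W$ splits into ears and edges of $W$. Consequently:
\begin{quote}
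$(*)$\quad a path between $u,v\in V(W)$ that contains no shortcut has length at least $\len(W[u,v])/(1+\eps)$.
\end{quote}
If there is no shortcut, then $W$ is a spanner. Indeed, by $(*)$ each component of a subgraph can be replaced by the subpath of $W$ between its extreme vertices on $W$.

Otherwise, choose $x,y$ joined by a shortcut so that $S:=W[x,y]$ is minimal under inclusion, and let $N$ be a shortest ear between them. Both are found by shortest-path computations. The path $N$ cuts the disc into two closed discs. Let $G_1$ be the part of $G$ in the disc bounded by $N\cup S$, and let $G_2$ be the part in the other disc. The graph $G_2$ meets the boundary of its disc exactly in the path $W'$ obtained from $W$ by replacing $S$ with $N$.

We check that $G_1$ is a strip. It meets $W$ only in $S$, so by minimality every shortcut in $G_1$ has ends $x$ and $y$. Hence $(*)$ gives (b). An $x$--$y$ path in $G_1$ either is a shortcut, and so is at least as long as $N$, or by $(*)$ has length at least $\len(S)/(1+\eps)>\len(N)$. This gives (a).

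Let $H_1$ be the spanner of Lemma~\ref{lem:strip} in $G_1$. Since $G_2$ has fewer edges than $G$, induction gives a spanner $H_2$ for $V(W')$ in $G_2$. We have $\len(W)-\len(W')=\len(S)-\len(N)\ge\frac{\eps}{1+\eps}\len(S)$, and so
\[
\len(H_1\cup H_2)\le c_1\len(S)+c_2\len(W')\le c_2\len(W).
\]
Given a subgraph $Q$, partition its edges into $Q_1\subseteq G_1$ and $Q_2\subseteq G_2$. A path of $Q$ between vertices of $W$ can switch between $Q_1$ and $Q_2$ only on $N$. It therefore splits into paths of $Q_1$ with ends on $N\cup S$ and paths of $Q_2$ with ends on $W'$. So the replacements of $Q_1$ in $H_1$ and of $Q_2$ in $H_2$ together form a replacement of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Let $L:=\len(T)$. We may assume that $T$ has an edge. We put $T$ into $H$, so any connected subgraph longer than $L$ can be replaced by $T$. Hence we may delete all edges longer than $L$ and all vertices farther than $L$ from $T$. What remains is connected. Embed it cellularly in a surface of Euler genus at most $g$~\cite{Mohar99}.

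We need a subgraph $K\supseteq T$ such that cutting the surface along $K$ leaves a disc. In the planar case, take $K:=T$. In general, extend $T$ to a spanning tree by shortest paths to $T$. By the tree--cotree decomposition~\cite{Eppstein03}, this spanning tree and at most $g$ further edges cut the surface into a disc. This remains true when we repeatedly remove leaves that are not in $T$. The resulting graph $K$ consists of $T$, the further edges, and the tree paths from their ends to $T$. Thus $\len(K)\le(1+3g)L$.

Cut along $K$. The boundary of the disc is a cycle made of two copies of each edge of $K$. Delete one edge of this cycle to obtain a path $W$, and apply Lemma~\ref{lem:disc}. Let $H$ be the union of $T$ and the image of the resulting spanner in $G$. Then $\len(H)\le L+2c_2(1+3g)L$.

Every edge still has a copy in the disc, so a subgraph $Q$ lifts to a subgraph of the same length. Split any path of $Q$ between vertices of $T$ at the vertices of $K$. Each piece lifts to a path with both ends on $W$. Therefore the image of a replacement of the lift is a replacement of $Q$.
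\end{proof}

\section{Tours, strolls and PTASs on planar graphs}\label{sec:walks}

\begin{proof}[Proof of Theorem~\ref{thm:main} for tours and strolls]
Compute $F$ and $U$ by Theorem~\ref{thm:demands}. Let $T$ be the component of $F$ that contains the root $r$, and let $H$ be the spanner for $V(T)$ given by Theorem~\ref{thm:spanner}. Let $F^*$ be the edge set of an optimal walk. It satisfies the same demands as the walk and is no longer. Hence $\len(H)=O_{\eps,g}(\OPT)$.

The spanner preserves distances between vertices of $T$ up to a factor $(1+\eps)^2$. Reroute the optimal walk through $H$ between consecutive visits to $V(T)$, and drop whatever follows the last visit. The new walk satisfies every demand outside $U\cup U^*$. By Theorem~\ref{thm:demands}, it costs at most $(1+5\eps)\OPT$.

As in Section~\ref{sec:reduce}, contract a set $E_0\subseteq E(H)$ of length at most $\eps\,\OPT$ to make the treewidth bounded, and run the $\alpha$-approximation algorithm. To lift its walk, take a spanning tree of each component of $E_0$ that the walk visits. Add every edge of these trees once or twice, so that all degrees have the parity required of a tour, or of a stroll from $r$ into the last component visited. This is possible because the total parity in each tree is already correct. An Euler trail of the resulting connected multigraph is a solution in $G$, and it costs at most $2\,\len(E_0)$ more. The ratio is $\alpha+(5\alpha+2)\eps$, and we rescale $\eps$.
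\end{proof}

Standard dynamic programming solves \pcst, \pctsp and \pcs exactly on graphs of bounded treewidth; see~\cite{BHM10,CEK10}. Taking $\alpha=1$, we recover the known approximation schemes.

\begin{corollary}
\pcst, \pctsp and \pcs admit PTASs on planar graphs and on graphs of bounded genus.
\end{corollary}

\begin{thebibliography}{99}
\small

\bibitem{AKR95} A.~Agrawal, P.~Klein, and R.~Ravi, \emph{When trees collide: an approximation algorithm for the generalized Steiner problem on networks}, SIAM J. Comput., 24 (1995).

\bibitem{ABHK11} A.~Archer, M.~Bateni, M.~Hajiaghayi, and H.~Karloff, \emph{Improved approximation algorithms for prize-collecting Steiner tree and TSP}, SIAM J. Comput., 40 (2011).

\bibitem{BCE11} M.~Bateni, C.~Chekuri, A.~Ene, M.~Hajiaghayi, N.~Korula, and D.~Marx, \emph{Prize-collecting Steiner problems on planar graphs}, in SODA, 2011.

\bibitem{BHM10} M.~Bateni, M.~Hajiaghayi, and D.~Marx, \emph{Prize-collecting network design on planar graphs}, arXiv:1006.4339, 2010.

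\bibitem{BHM11} M.~Bateni, M.~Hajiaghayi, and D.~Marx, \emph{Approximation schemes for Steiner forest on planar graphs and graphs of bounded treewidth}, J. ACM, 58 (2011).

\bibitem{BGSW93} D.~Bienstock, M.~X. Goemans, D.~Simchi-Levi, and D.~P. Williamson, \emph{A note on the prize collecting traveling salesman problem}, Math. Program., 59 (1993).

\bibitem{BD97} A.~Borchers and D.-Z. Du, \emph{The $k$-Steiner ratio in graphs}, SIAM J. Comput., 26 (1997).

\bibitem{BDT14} G.~Borradaile, E.~D. Demaine, and S.~Tazari, \emph{Polynomial-time approximation schemes for subset-connectivity problems in bounded-genus graphs}, Algorithmica, 68 (2014).

\bibitem{BKM09} G.~Borradaile, P.~Klein, and C.~Mathieu, \emph{An $O(n\log n)$ approximation scheme for Steiner tree in planar graphs}, ACM Trans. Algorithms, 5 (2009).

\bibitem{CEK10} C.~Chekuri, A.~Ene, and N.~Korula, \emph{Prize-collecting Steiner tree and forest in planar graphs}, arXiv:1006.4357, 2010.

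\bibitem{CRW04} F.~A. Chudak, T.~Roughgarden, and D.~P. Williamson, \emph{Approximate $k$-MSTs and $k$-Steiner trees via the primal-dual method and Lagrangean relaxation}, Math. Program., 100 (2004).

\bibitem{DHM10} E.~D. Demaine, M.~Hajiaghayi, and B.~Mohar, \emph{Approximation algorithms via contraction decomposition}, Combinatorica, 30 (2010).

\bibitem{DW71} S.~E. Dreyfus and R.~A. Wagner, \emph{The Steiner problem in graphs}, Networks, 1 (1971).

\bibitem{EKM12} D.~Eisenstat, P.~Klein, and C.~Mathieu, \emph{An efficient polynomial-time approximation scheme for Steiner forest in planar graphs}, in SODA, 2012.

\bibitem{Eppstein03} D.~Eppstein, \emph{Dynamic generators of topologically embedded graphs}, in SODA, 2003.

\bibitem{GW95} M.~X. Goemans and D.~P. Williamson, \emph{A general approximation technique for constrained forest problems}, SIAM J. Comput., 24 (1995).

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

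\bibitem{KM26} S.~Kisfaludi-Bak and D.~Marx, \emph{Approximation schemes for Subset TSP and Steiner Tree on geometric intersection graphs}, arXiv:2603.26397, 2026.

\bibitem{Klein06} P.~N. Klein, \emph{A subset spanner for planar graphs, with application to subset TSP}, in STOC, 2006.

\bibitem{Klein08} P.~N. Klein, \emph{A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights}, SIAM J. Comput., 37 (2008).

\bibitem{Le26} H.~Le, \emph{Planar graphs embed into graphs with treewidth $O(\log n/\eps)$}, arXiv:2611.31072, 2026.

\bibitem{Lovasz83} L.~Lov\'asz, \emph{Submodular functions and convexity}, in Mathematical Programming: The State of the Art, Springer, 1983.

\bibitem{Mohar99} B.~Mohar, \emph{A linear time algorithm for embedding graphs in an arbitrary surface}, SIAM J. Discrete Math., 12 (1999).

\bibitem{PPSL18} M.~Pilipczuk, M.~Pilipczuk, P.~Sankowski, and E.~J. van Leeuwen, \emph{Network sparsification for Steiner problems on planar and bounded-genus graphs}, ACM Trans. Algorithms, 14 (2018).

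\bibitem{RS98} S.~B. Rao and W.~D. Smith, \emph{Approximating geometrical graphs via ``spanners'' and ``banyans''}, in STOC, 1998.

\bibitem{SSW07} Y.~Sharma, C.~Swamy, and D.~P. Williamson, \emph{Approximation algorithms for prize collecting forest problems with submodular penalty functions}, in SODA, 2007.

\end{thebibliography}

\appendix

\section{Trees with few leaves}\label{app:bd}

For completeness we recall the standard proof of Fact~\ref{fact:bd}; see~\cite{BD97}. Let $p:=\lceil1/\eps\rceil$, so that $k=2^p$. Suppress vertices of degree two, split vertices of high degree with edges of length zero, and place a root inside an edge. Then $Q$ is a rooted tree with leaf set $X$ in which every inner vertex has a left and a right child.

For an inner vertex $v$, let $P_v$ be the path that goes to the right child of $v$ and then keeps going left until it reaches a leaf. These paths are edge-disjoint. So for some residue $i$, the paths $P_v$ with $v$ at depth $i$ modulo $p$ have total length at most $\len(Q)/p$. Split $Q$ at those vertices $v$. Each piece has height at most $p$, and hence at most $k$ leaves. Extend each piece by $P_v$ at each of its leaves $v\notin X$. The extended pieces have all their leaves in $X$, and their lengths sum to at most $(1+1/p)\len(Q)$.

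The extended piece with top vertex $u$ contains one vertex of $X$ at or below each leaf of the original piece. By induction from the bottom, the leaf sets of this piece and of the pieces under it therefore connect all vertices of $X$ below $u$. Taking $u$ to be the root completes the proof.

\end{document}
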